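\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bil}{\operatorname{Bil}_q(n,m)}
\newcommand{\alt}{\operatorname{Alt}_q(m)}
\newcommand{\her}{\operatorname{Her}_q(n)}
\newcommand{\hpol}{\prescript{2}{}{A}_{2n-1}}
\newcommand{\half}{\tfrac12D_m}
\newcommand{\bbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_b}
\DeclareMathOperator{\LP}{LP}

\title[The LP optimum for arbitrary distance sets]{The linear programming optimum for arbitrary distance sets in classical association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
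\subjclass[2020]{Primary 05E30; Secondary 94B65, 90C05, 05B05}

\begin{document}

\begin{abstract}
A $D$-code in an association scheme with $n$ classes is a subset whose nonzero distances all lie in $D$. Schmidt and Wei\ss{} found the optimum of Delsarte's linear program for $D=\{d,\dots,n\}$ in several classical schemes. We find it for all $2^n$ sets $D$, as an explicit quotient of two minors of the eigenmatrix. For the $q$-Johnson, bilinear forms, alternating forms, and half hyperbolic schemes, the reason is that Delsarte's inequalities define a combinatorial cube. The only schemes excluded are $J_2(n,n)$ and $\operatorname{Bil}_2(n,n)$, where the statement can fail. The same result holds for the Hamming and Johnson schemes above explicit thresholds. For the Hermitian forms scheme and the polar space $\hpol$ we obtain a different rule, valid for all $n$ and $D$ when $q\ge16$. Finally, we determine exactly when the optimum for $d$-codes in the Johnson scheme equals the packing bound.
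\end{abstract}

\maketitle

\section{Introduction}

Delsarte's linear program \cite{Del73} bounds the size of a subset of an association scheme whose distances are restricted to a given set $D$. Error-correcting codes, intersecting families, and equidistant codes correspond to different choices of $D$. The optimum $\LP(D)$ is the best bound that the method can give, but it is rarely known exactly. For binary codes, even its exponential rate was determined only recently \cite{Salmon}.

Schmidt and Wei\ss{} \cite[Thm.~3.1]{SW} computed $\LP(D)$ for $D=\{d,\dots,n\}$ in the $q$-Johnson scheme, in the schemes of bilinear, alternating, and Hermitian forms, in the polar space $\hpol$, and in the bipartite half of the hyperbolic polar space. Their theorem also includes the Hamming scheme over large alphabets, and the Johnson scheme when the ground set is sufficiently large and certain divisibility conditions hold.

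We improve this theorem in two ways. First, we remove the restriction on $D$. Theorem~\ref{thm:cube} gives $\LP(D)$ for every $D$ in the schemes above that are not Hermitian, and describes the whole feasible region. Theorem~\ref{thm:herm} gives $\LP(D)$ for every $D$ in the two Hermitian schemes. Second, Theorem~\ref{thm:johnson} replaces the hypotheses for the Johnson scheme by a necessary and sufficient condition.

The first extension is not complete. Theorem~\ref{thm:cube} is false for some $J_2(n,n)$ and $\operatorname{Bil}_2(n,n)$, and we have no replacement for it there. We do not claim that its thresholds for the Hamming and Johnson schemes are optimal. Theorem~\ref{thm:herm} is proved only for $q\ge16$, although we expect it to hold for all $q$.

Section~\ref{sec:codes} fixes the notation, and Section~\ref{sec:main} states the results and compares them with earlier work. Sections~\ref{sec:PQ} and~\ref{sec:LP} collect the facts on eigenvalues and duality that we need. The optimal solutions are constructed in Section~\ref{sec:solutions}.

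\section{Codes in classical association schemes}\label{sec:codes}

Let $(X,(R_i))$ be a symmetric association scheme with $n\ge2$ classes. We write $P_i(k)$ and $Q_k(i)$ for its $P$- and $Q$-numbers, $v_i=P_i(0)$ for its valencies, and $\mu_k=Q_k(0)$ for its multiplicities. They satisfy
\begin{equation}\label{eq:PQ}
\mu_kP_i(k)=v_iQ_k(i),\qquad \sum_{k=0}^nP_i(k)Q_k(j)=|X|\delta_{ij}.
\end{equation}

We consider the following schemes, in the notation of \cite{SW}. In each of them, $R_i$ is the distance-$i$ relation of a distance-regular graph.
\begin{itemize}
\item The Hamming scheme $H(n,q)$, and the Johnson scheme $J(n,m)$ of $n$-subsets of an $(m+n)$-set with $m\ge n$.
\item The \emph{affine $q$-analogs}: $\bil$ on the $m\times n$ matrices over $\FF_q$ with $m\ge n$, $\alt$ on the alternating $m\times m$ matrices over $\FF_q$, and $\her$ on the Hermitian $n\times n$ matrices over $\FF_{q^2}$.
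\item The \emph{ordinary $q$-analogs}: $J_q(n,m)$ on the $n$-spaces of $\FF_q^{m+n}$ with $m\ge n$, the bipartite half $\half$ of the hyperbolic polar space of rank $m$, and the scheme $\hpol$ of generators of the Hermitian polar space in $\FF_{q^2}^{2n}$.
\end{itemize}
For $\alt$ and $\half$ we have $n=\lfloor m/2\rfloor$. Put
\[
(b,c)=\begin{cases}
(q,q^{m-n})&\text{for $\bil$ and $J_q(n,m)$},\\
(q^2,q^{-1})&\text{for $\alt$ and $\half$ with even $m$},\\
(q^2,q)&\text{for $\alt$ and $\half$ with odd $m$},\\
(-q,-1)&\text{for $\her$ and $\hpol$},
\end{cases}
\]
and $b=1$ for $H(n,q)$ and $J(n,m)$. We write $[r]=1+b+\dots+b^{r-1}$, and $\bbin lj$ for the Gaussian binomial coefficient in base $b$. The eigenspaces are ordered as in \cite[\S~4]{SW}. In particular, $\hpol$ carries its second $Q$-polynomial ordering.

For $x=(x_0,\dots,x_n)\in\RR^{n+1}$, put $x'_k=\sum_iQ_k(i)x_i$. The \emph{Delsarte polytope} is
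\[
\Delta=\{x\in\RR^{n+1}: x_0=1,\ x_i\ge0\text{ and }x'_i\ge0\text{ for }i=1,\dots,n\}.
\]
It is bounded, because $x'_0=\sum_ix_i$ and $\sum_kx'_k=|X|x_0$. For $D\subseteq\{1,\dots,n\}$, let $\overline D=\{1,\dots,n\}\setminus D$. A point $x\in\Delta$ is \emph{feasible for $D$} if $x_i=0$ for all $i\in\overline D$, and $\LP(D)$ is the maximum of $x'_0$ over these points. The inner distribution of a $D$-code $Y$ is feasible for $D$, so $|Y|\le\LP(D)$ \cite{Del73}. We abbreviate $\LP(\{d,\dots,n\})$ to $\LP(d)$.

\section{Main results}\label{sec:main}

Let $Q[T,I]$ be the matrix $(Q_k(i))_{k\in T,\,i\in I}$, with indices in increasing order. For subsets $I,T$ of $\{1,\dots,n\}$ of equal size such that $Q[T,I]$ is invertible, put
\[
\Phi(I,T)=\frac{\det Q[\{0\}\cup T,\{0\}\cup I]}{\det Q[T,I]},
\]
where the empty determinant is $1$.

\begin{thm}\label{thm:cube}
Consider one of the schemes
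\begin{enumerate}[(a)]
\item $H(n,q)$ with $q\ge\lfloor(n+1)^2/4\rfloor$,
\item $J(n,m)$ with $m\ge n+\frac4{27}(n+1)^3$,
\item $\bil$ or $J_q(n,m)$ with $q\ge3$ or $m>n$,
\item $\alt$ or $\half$.
\end{enumerate}
Then $\Delta$ is combinatorially an $n$-cube, in which the facet $x_i=0$ is opposite to the facet $x'_{n+1-i}=0$. For every $D\subseteq\{1,\dots,n\}$, the linear program has a unique optimal solution, and
\[
\LP(D)=\Phi\big(D,\{n+1-i:i\in D\}\big),\qquad \LP(D)\LP(\overline D)=|X|.
\]
\end{thm}

For $D=\{d,\dots,n\}$, parts (c) and (d) give a short proof of the corresponding cases of \cite[Thm.~3.1]{SW}. For $D=\{1,\dots,n-t\}$, they contain the Erd\H{o}s--Ko--Rado bounds of \cite{FW} and \cite{Huang} in the stated range. For $D=\{i\}$, the theorem says that $P_i(n+1-i)$ is the smallest eigenvalue of $R_i$. Results of this kind are due to Brouwer, Cioab\u a, Ihringer, and McGinnis \cite{BCIM} and to Cioab\u a and Gupta \cite{CG}.

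The closest earlier work on general $D$ is by Linz \cite{Linz}. He found the leading term of the Lov\'asz number of every union of relations of $J(n,m)$, for fixed $n$ and $m\to\infty$. The pairing of $i$ with $n+1-i$ and the use of the complementary set both appear in his proof. The optimum in Theorem~\ref{thm:cube} is also a Lov\'asz number; see Remark~\ref{rem:theta}.

\begin{rem}
The exception in (c) is needed, as the eigenvalue results in \cite{BCIM} already indicate. The formulas in \cite[\S~4]{SW} give $P_3(2)=-2968$ and $P_3(3)=-1688$ in $\operatorname{Bil}_2(5,5)$. They give $P_3(3)=-78120$ and $P_3(4)=-41400$ in $J_2(6,6)$. In both schemes, the formula of Theorem~\ref{thm:cube} therefore fails for $D=\{3\}$.
\end{rem}

In the Hermitian schemes, an optimal solution need not use all distances in $D$. The following rule determines which ones it uses. Put $L=\{n-i:i\in D\}$. Call $l\in\{0,\dots,n-1\}$ \emph{major} if $l=0$ or $l\equiv n\pmod2$, and \emph{minor} otherwise. Cut the interval $[0,n]$ at each major $l>0$ for which exactly one of $l$ and the preceding major number lies in $L$. We call the pieces \emph{runs}. A run $[u,w]$ is \emph{full} if $u\in L$ and \emph{empty} otherwise. Thus full and empty runs alternate, $w\equiv n\pmod 2$, and the major numbers in $[u,w)$ lie all inside $L$ or all outside $L$. Each run contributes to two sets $S$ and $T$.
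\begin{itemize}
\item \emph{Full run.} Set a counter to $u$ and go through the minor numbers $l\in(u,w)$ in increasing order. If the counter is odd or $l\notin L$, discard $l$ and increase the counter by $1$. Let $z_1<\dots<z_r$ be the discarded numbers. Put all other integers of $[u,w)$ into $S$, and put $u+r+1,\dots,w$ into $T$.
\item \emph{Empty run.} If $u$ is even and $[u,w)$ meets $L$, put $z=\min(L\cap[u,w))$ into $S$ and put $u+1$ into $T$. Otherwise $z$ is undefined and the run contributes nothing.
\end{itemize}
Then $S\subseteq L$ and $|S|=|T|$. Write $D^\circ=\{n-l:l\in S\}$ and $T(D)=T$.

\begin{thm}\label{thm:herm}
In $\her$ and $\hpol$ with $q\ge16$, every $D\subseteq\{1,\dots,n\}$ satisfies
\[
\LP(D)=\Phi(D^\circ,T(D)).
\]
The optimal solution $x$ is unique. For $i,k\ge1$, we have $x_i>0$ if and only if $i\in D^\circ$, and $x'_k=0$ if and only if $k\in T(D)$.
\end{thm}

For $D=\{d,\dots,n\}$ with $d\ge 2$, the rule gives $D^\circ=D$. It gives $T=\{1,\dots,n-d+1\}$ for odd $d$ and $T=\{2,\dots,n-d+2\}$ for even $d$. These are the two patterns found in \cite{SW}. For $D=\{i\}$, it gives $T=\{1\}$ for odd $i$ and $T=\{n-i+2\}$ for even $i$, in agreement with the smallest eigenvalues of $\her$ found in \cite{BCIM,CG}.

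In \cite[Cor.~3.4]{SW}, intersecting sets are bounded by $|X|/\LP(n-t+1)$. We can now say when this is the best that linear programming gives.

\begin{cor}
Let $1\le t\le n-1$ and $D=\{1,\dots,n-t\}$. Then $\LP(D)=|X|/\LP(n-t+1)$ in the schemes of Theorem~\ref{thm:cube}. In the schemes of Theorem~\ref{thm:herm}, this equality holds if $n$ is even or $t=n-1$. Otherwise $\LP(D)$ is strictly smaller.
\end{cor}

\begin{proof}
The first claim is part of Theorem~\ref{thm:cube}. In the Hermitian case, apply identity \eqref{eq:pairing} below to the optimal solutions for $D$ and $\overline D$. It gives $\LP(D)\LP(\overline D)\le|X|$, with equality exactly when $T(D)\cup T(\overline D)=\{1,\dots,n\}$.

Let $w\in\{t,t+1\}$ have the parity of $n$. Then $T(\overline D)=\{w-t+1,\dots,w\}$. For $D$, the run $[0,w]$ is empty, and it contributes $1$ to $T(D)$ exactly when $w=t+1$. If $w<n$, the remaining run $[w,n]$ is full. For even $n$, nothing in it is discarded, so it contributes $w+1,\dots,n$. For odd $n$, the counter is odd at the start, so $r\ge1$ and $w+1\notin T(D)$.
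\end{proof}

For $t=1$ in $\hpol$ with odd $n$, stronger bounds than the one in \cite{SW} were already known from \cite{IM} and \cite{Metsch}.

Our last result concerns $d$-codes in the Johnson scheme.

\begin{thm}\label{thm:johnson}
Let $2\le d<n\le m$. In $J(n,m)$, we have
\[
\LP(d)=\binom{m+n}{n-d+1}\Big/\binom n{n-d+1}
\]
if and only if
\begin{equation}\label{eq:TC}
m\ge d^2\qquad\text{and}\qquad m+n\ge d(n-d+2)
\end{equation}
and $(n,m,d)$ is none of $(6,9,3)$, $(6,10,3)$, and $(n,n,2)$ with odd $n$. In all other cases, $\LP(d)$ is strictly smaller.
\end{thm}

In \cite[Thm.~3.1(a)]{SW}, this value is deduced from the existence of Steiner systems, and so requires divisibility conditions and very large $m$. The inequalities \eqref{eq:TC} are the necessary conditions of Cameron \cite{Cameron} and Tits \cite{Tits} for a Steiner system $S(n-d+1,n,m+n)$. They play the role of Piret's condition for the Hamming scheme \cite[\S~4.3.2]{Del73}. Half of the proof, the nonnegativity of the dual distribution, is a theorem of Wilson \cite{Wilson}. What we add is the exact range in which the formal block intersection numbers are nonnegative. For existing Steiner systems, the vanishing of these numbers was studied by Gross \cite{Gross}.

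\section{$P$- and $Q$-numbers of the classical schemes}\label{sec:PQ}

Put $\lambda_{j,k}=\sum_i\bbin{n-i}jP_i(k)$. By \cite{Del76} for the Hamming and Johnson schemes and by \cite[Prop.~4.1]{SW} for the others, $\lambda_{j,k}=0$ for $k>j$, and for $k\le j$ we have
\begin{equation}\label{eq:lambda}
\lambda_{j,k}=\bbin{n-k}{n-j}\prod_{h=j}^{n-1}\omega_{h,k},\qquad
\omega_{h,k}=\begin{cases}
q&\text{for $H(n,q)$},\\[2pt]
\dfrac{m+n-k-h}{n-h}&\text{for $J(n,m)$},\\[8pt]
cb^n&\text{for affine $q$-analogs},\\[2pt]
b^k\,\dfrac{qcb^{2n-k-h-1}-1}{qb^{n-h-1}-1}&\text{for ordinary $q$-analogs}.
\end{cases}
\end{equation}
By \eqref{eq:PQ}, every $x\in\RR^{n+1}$ satisfies
\begin{equation}\label{eq:moments}
M_j:=\sum_{l=j}^n\bbin ljx_{n-l}=\frac1{|X|}\sum_{k=0}^j\lambda_{j,k}x'_k\qquad(0\le j\le n).
\end{equation}
For $k\le j<l\le n$, we also have
\begin{equation}\label{eq:ratios}
\frac{\lambda_{j,k}}{\lambda_{j+1,k}}=\frac{[j+1-k]}{[n-j]}\,\omega_{j,k},\qquad
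\bbin lj\Big/\bbin l{j+1}=\frac{[j+1]}{[l-j]}.
\end{equation}

\begin{lem}\label{lem:positive}
In the schemes of Theorem~\ref{thm:cube}, we have $\omega_{j,k}\ge[j+1][n-j]$ for $0\le k\le j<n$.
\end{lem}

\begin{proof}
In (a) and (b), use $(j+1)(n-j)\le\lfloor(n+1)^2/4\rfloor$ and $(j+1)(n-j)^2\le\frac4{27}(n+1)^3$, respectively. In (c) and (d), we have $\omega_{j,k}\ge cb^n$, because $(\alpha\beta-1)/(\beta-1)\ge\alpha$ for $\alpha=cb^{n-k}\ge1$ and $\beta=qb^{n-j-1}>1$. Moreover $[j+1][n-j]<b^{n+1}/(b-1)^2$. It therefore suffices that $c(b-1)^2\ge b$. This holds in (c). In (d), it follows from $(q^2-1)^2\ge q^3$.
\end{proof}

\begin{lem}\label{lem:growth}
Consider $\her$ or $\hpol$ with $q\ge16$.
\begin{enumerate}[(a)]
\item For $k\le j\le l$, the sign of $\lambda_{j,k}$ is $(-1)^{k(n-j)}$, and the sign of $\bbin lj$ is $(-1)^{j(l+1)}$.
\item Let $0\le j<n$. In the sequence
\[
\left|\frac{\lambda_{j+1,k}}{\lambda_{j,k}}\right|\ \ (k=0,\dots,j),\qquad
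\left|\bbin l{j+1}\Big/\bbin lj\right|\ \ (l=j+1,\dots,n),
\]
each of the $n+1$ terms after the first is at least $14$ times its predecessor.
\end{enumerate}
\end{lem}

\begin{proof}
For $r\ge1$, the number $[r]$ has sign $(-1)^{r-1}$ and satisfies $|[r]|\le q^{r-1}$ and
\[
\left|\frac{[r+1]}{[r]}\right|\ge\frac{q^{r+1}-1}{q^r+1}\ge q-1.
\]
In the two schemes, we have respectively
\[
\omega_{j,k}=-b^n\qquad\text{and}\qquad\omega_{j,k}=-b^n\,\frac{1-b^{k+j-2n}}{1+b^{j-n}}.
\]
Part (a) now follows from \eqref{eq:ratios} and $\lambda_{n,k}=\bbin l0=1$.

In the last fraction, the numerator lies in $[1-q^{-2},1+q^{-2}]$ and the denominator lies in $(0,1+q^{-2}]$. Hence $|\omega_{j,k}|\ge\frac{255}{257}q^n$, and $|\omega_{j,k}/\omega_{j,k+1}|\ge\frac{255}{257}$ for $k<j$. By \eqref{eq:ratios}, consecutive terms within either part of the sequence have ratio at least $\frac{255}{257}(q-1)>14$. The remaining ratio is $|\omega_{j,j}|/|[j+1][n-j]|\ge\frac{255}{257}q>14$.
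\end{proof}

\section{Linear programming}\label{sec:LP}

By \eqref{eq:PQ}, all $x,\tilde x\in\RR^{n+1}$ satisfy
\begin{equation}\label{eq:pairing}
\sum_{i=0}^n\frac{x_i\tilde x_i}{v_i}=\frac1{|X|}\sum_{k=0}^n\frac{x'_k\tilde x'_k}{\mu_k}.
\end{equation}
This identity underlies Delsarte's clique--coclique bound \cite{Del73}. We use it for the following form of complementary slackness.

\begin{lem}\label{lem:certificate}
Let $I\subseteq D$ and $T\subseteq\{1,\dots,n\}$ be such that $Q[T,I]$ is square and invertible. Suppose that
\begin{enumerate}[(i)]
\item $x$ is feasible for $I$, and $x'_k=0$ for $k\in T$;
\item $\tilde x_0=1$, $\tilde x_i=0$ for $i\in I$, and $\tilde x_i<0$ for $i\in D\setminus I$;
\item $\tilde x'_k>0$ for $k\in\{0\}\cup T$, and $\tilde x'_k=0$ for all other $k$.
\end{enumerate}
Then $x$ is the unique optimal solution for $D$, and $\LP(D)=|X|/\tilde x'_0=\Phi(I,T)$.
\end{lem}

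\begin{proof}
Let $\xi$ be feasible for $D$, and apply \eqref{eq:pairing} to $\xi$ and $\tilde x$. The left side is at most $1$ and the right side is at least $\xi'_0\tilde x'_0/|X|$. So $\xi'_0\le|X|/\tilde x'_0$, with equality exactly when $\xi$ vanishes on $D\setminus I$ and $\xi'$ vanishes on $T$. The vector $x$ has these properties, and it is the only one because $Q[T,I]$ is invertible. Finally, $Q[\{0\}\cup T,\{0\}\cup I]$ maps $(x_i)_{i\in\{0\}\cup I}$ to $(x'_0,0,\dots,0)$. Taking the Schur complement of $Q[T,I]$ gives $x'_0=\Phi(I,T)$.
\end{proof}

\begin{rem}\label{rem:theta}
If $I=D$, the proof does not use the constraints $\xi_i\ge0$. By \cite{Schrijver}, the program without these constraints computes the Lov\'asz number of the graph $\bigcup_{i\in\overline D}R_i$. So this number equals $\LP(D)$ in Theorem~\ref{thm:cube}.
\end{rem}

\section{Feasible solutions of the primal and dual LP}\label{sec:solutions}

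\subsection{The schemes with positive $b$}

In this subsection, the scheme is as in Theorem~\ref{thm:cube}. Everything follows from one observation.

\begin{lem}\label{lem:opposite}
Let $0\le j<n$. No $x\in\Delta$ satisfies $x_{n-j}=x'_{j+1}=0$.
\end{lem}

\begin{proof}
All coefficients in \eqref{eq:moments} are positive. If $x_{n-j}=0$, then the second identity in \eqref{eq:ratios} gives
\[
M_j\le[j+1]M_{j+1}.
\]
The term $l=n$ makes this strict when $j\le n-2$.

By \eqref{eq:ratios} and Lemma~\ref{lem:positive}, we have $\lambda_{j,k}\ge[j+1-k][j+1]\lambda_{j+1,k}$ for $k\le j$. So if $x'_{j+1}=0$, then
\[
M_j\ge[j+1]M_{j+1}.
\]
The term $k=0$ makes this strict when $j\ge1$. Since $n\ge2$, at least one of the two inequalities is strict, and they cannot both hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The polytope $\Delta$ lies in an $n$-dimensional affine space and is defined by the $n$ pairs of inequalities $x_i\ge0$, $x'_{n+1-i}\ge0$. At a vertex, at least $n$ inequalities are tight. By Lemma~\ref{lem:opposite}, exactly one from each pair is tight. These $n$ inequalities are therefore linearly independent, and the vertex is determined by its \emph{type} $\{i\ge1:x_i>0\}$.

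Relaxing the tight inequality of the $i$th pair gives an edge, which ends in another vertex because $\Delta$ is bounded. The other $n-1$ inequalities stay tight, so the type of the new vertex differs from the old type exactly in $i$. Starting from the vertex $(1,0,\dots,0)$, we reach all $2^n$ types. Hence $\Delta$ has the vertex-facet incidences of a cube.

Let $x$ and $\tilde x$ be the vertices of types $D$ and $\overline D$, and put $T=\{n+1-i:i\in D\}$. The independence of the tight inequalities at $x$ means that $Q[T,D]$ is invertible. Lemma~\ref{lem:certificate} with $I=D$ shows that $x$ is the unique optimal solution and that $\LP(D)=\Phi(D,T)=|X|/\tilde x'_0$. The same argument for $\overline D$ gives $\tilde x'_0=\LP(\overline D)$.
\end{proof}

\subsection{Hermitian forms scheme and Hermitian polar space}

In this subsection, the scheme is $\her$ or $\hpol$ with $q\ge16$. We regard \eqref{eq:moments} as a linear system in the unknowns $y_k$ and $a_l$:
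\begin{equation}\label{eq:system}
\sum_{k=0}^j\lambda_{j,k}y_k=|X|\sum_{l=j}^n\bbin lja_l\qquad(0\le j\le n).
\end{equation}
The matrix $(\lambda_{j,k})$ is invertible, so the solutions are exactly the pairs given by $a_l=x_{n-l}$ and $y_k=x'_k$ with $x\in\RR^{n+1}$. We construct solutions whose signs are decided by two terms in each equation.

A \emph{staircase} consists of integers $0\le k_j\le j\le l_j\le n$ for $j=0,\dots,n$, together with a set $\cM\subseteq\{0,\dots,n\}$ containing $0$ and $n$. Any two consecutive elements $g<h$ of $\cM$ are required to satisfy one of the following:
\begin{enumerate}[(I)]
\item $l_g=g$, \ $l_{g+1}=\dots=l_h$, \ and \ $k_g<k_{g+1}<\dots<k_{h-1}=k_h$;
\item $k_h=h$, \ $k_g=\dots=k_{h-1}$, \ and \ $l_g=l_{g+1}<l_{g+2}<\dots<l_h$.
\end{enumerate}
For $h=g+1$, the last chains read $k_g=k_h$ and $l_g=l_h$, respectively. The \emph{unknowns} of the staircase are the $y_{k_j}$ and $a_{l_j}$. The \emph{leading pair} of equation $j$ is
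\begin{itemize}
\item $(y_{k_j},a_{l_j})$ if $j\in\cM$,
\item $(y_{k_{j-1}},y_{k_j})$ if $g<j<h$ in case (I),
\item $(a_{l_j},a_{l_{j+1}})$ if $g<j<h$ in case (II).
\end{itemize}
For $j\ge1$, the leading pair joins one new unknown to one that occurs in an earlier leading pair. So there are $n+2$ unknowns, and the leading pairs are the edges of a tree on them.

\begin{lem}\label{lem:staircase}
Up to a scalar, \eqref{eq:system} has exactly one nonzero solution supported on the unknowns of a given staircase. All these unknowns are nonzero in it. Up to a global sign, their signs are those obtained by keeping only the two leading terms of each equation.
\end{lem}

\begin{proof}
Give the unknowns of the staircase positive weights. Let $Y_j(k)$ and $A_j(l)$ be the absolute values of the terms of $y_k$ and $a_l$ in equation $j$ after the weights are substituted. Assume that, in every equation, one of the two leading values is twice the other. We claim that the other values in each equation sum to less than the smaller leading value.

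First let $g<h$ be as in (I). We show that
\begin{equation}\label{eq:cross}
A_j(l_h)\le\tfrac17Y_j(k_j)\qquad(g\le j<h).
\end{equation}
By Lemma~\ref{lem:growth}(b), this follows from $A_{j+1}(l_h)\le2Y_{j+1}(k_j)$. For $j+1=h$, the latter holds by assumption. For $j+1<h$, it follows from \eqref{eq:cross} for $j+1$ and $Y_{j+1}(k_{j+1})\le2Y_{j+1}(k_j)$. So \eqref{eq:cross} holds by downward induction. In particular, $A_g(l_h)\le\frac27A_g(g)$.

Now let $l<l'$ be consecutive values of the sequence $(l_j)$, say $l_\sigma=l$ and $l_{\sigma+1}=l'$. There are two possibilities. Either $(a_l,a_{l'})$ is the leading pair of equation $\sigma$, or $\sigma=l$ starts an interval of type (I) and $A_\sigma(l')\le\frac27A_\sigma(l)$. In both cases, Lemma~\ref{lem:growth}(b) and the fact that $A_j(l)=0$ for $j>l$ give
\[
A_j(l')\le\tfrac17A_j(l)\quad\text{for }j<\sigma,\qquad
A_j(l)\le\tfrac17A_j(l')\quad\text{for }j>\sigma.
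\]
Summing geometric series, we obtain two bounds for the right side of equation $j$.
\begin{enumerate}[(1)]
\item If both leading terms are on this side, the other values on it sum to less than $\frac16$ of the sum of the two leading values.
\item Otherwise, the values other than $A_j(l_j)$ sum to less than $\frac13A_j(l_j)$. Indeed, if $j$ starts an interval of type (I), there are no terms with $l<l_j$, and the bound is $\frac27\cdot\frac76$. If not, the bound is $\frac16+\frac16$.
\end{enumerate}
Replacing $(j,k,l)$ by $(n-j,n-l,n-k)$ exchanges the two sides, exchanges (I) and (II), and preserves the property in Lemma~\ref{lem:growth}(b). So (1) and (2) also hold for the left side.

Scale equation $j$ so that its leading values are $1$ and $2$. If $j\in\cM$, the other values sum to less than $\frac13(1+2)=1$ by (2). If $j$ is interior to an interval of type (I), they sum to less than $\frac16(1+2)+\frac43\cdot\frac27<1$ by (1), (2), and \eqref{eq:cross}. Type (II) is symmetric. This proves the claim.

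Restrict \eqref{eq:system} to the $n+2$ unknowns of the staircase and multiply all nonleading coefficients by $\theta\in[0,1]$. Fix an unknown $\zeta$ and root the tree at $\zeta$. Choose the weights so that, in each equation, the larger leading value belongs to the unknown farther from $\zeta$. This matches the equations with the unknowns other than $\zeta$. By the claim, the matrix without the column of $\zeta$ is strictly diagonally dominant after scaling by the weights.

Hence all maximal minors are nonzero for all $\theta\in[0,1]$. The kernel is therefore spanned by a vector that has no zero entry and depends continuously on $\theta$. Its signs at $\theta=1$ are those at $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:herm}]
We use two staircases.
\begin{itemize}
\item The \emph{primal} one has the unknowns $y_k$ with $k\notin T$ and $a_l$ with $l\in S\cup\{n\}$.
\item The \emph{dual} one has the unknowns $y_k$ with $k\in\{0\}\cup T$ and $a_l$ with $l\notin S$.
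\end{itemize}
If $j$ is an endpoint of a run, the leading pair of equation $j$ is $(y_\kappa,a_\nu)$. Here $\kappa\le j$ is largest and $\nu\ge j$ is smallest among the indices available in the staircase. For a run $[u,w]$ and $u<j<w$, the leading pairs are as follows, where $z_{r+1}=w$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
&full run&empty run\\
\midrule
primal&$(y_{u+h-1},y_{u+h})$ if $j=z_h$&$(a_z,a_w)$ if $z$ is defined and $j=u+1$\\
&$(y_k,a_j)$ otherwise&$(y_j,a_w)$ otherwise\\
\midrule
dual&$(a_{z_h},a_{z_{h+1}})$ if $j=u+h\le u+r$&$(y_u,y_{u+1})$ if $j=z$\\
&$(y_j,a_w)$ otherwise&$(y_k,a_j)$ otherwise\\
\bottomrule
\end{tabular}
\end{center}
In a full run, $k$ denotes the value of the counter when $j$ is reached. In an empty run, $k=u+1$ if $z$ is defined and $j>z$, and $k=u$ otherwise.

The primal staircase contains $y_u,a_u$ for each full run and $y_w,a_w$ for each empty run. The dual staircase contains $y_u,a_u$ for each empty run and $y_w,a_w$ for each full run. Moreover $u+h\le z_h$, and $u<z<w$ whenever $z$ is defined. So both are indeed staircases, with $\cM$ the set of equations whose leading pair has one unknown on each side. The intervals have type (I) in the upper left and lower right entries of the table, and type (II) in the other two.

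We determine the signs using Lemma~\ref{lem:growth}(a). The following facts apply to both staircases.
\begin{itemize}
\item At an endpoint $j$ of a run, the coefficient of $y_\kappa$ is positive, since $j\equiv n\pmod2$ or $\kappa=0$. Also $j(n+1)$ is even.
\item In equation $j$, the coefficient of $a_j$ is positive. The coefficients of $y_j$ and $a_w$ both have sign $(-1)^{j(n+1)}$.
\item If $j$ is minor, then $y_k$ and $y_{k+1}$ have coefficients of opposite signs. The numbers $z_h$ and $z$ are minor.
\end{itemize}

\emph{Primal signs.} We claim that all unknowns are positive. At an endpoint $j$, the coefficient of $a_\nu$ is positive, because $\nu=j$, or $\nu\equiv n\pmod 2$, or $\nu=z$ and $j$ is even. For a pair $(y_k,a_j)$ inside a full run, either $j$ is major or the counter $k$ is even. So the coefficient of $y_k$ is positive. For a pair $(a_z,a_w)$, the index $j=u+1$ is odd and $z\not\equiv w\pmod2$. So the two coefficients have opposite signs. The remaining pairs are covered by the facts above, and the claim follows.

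\emph{Dual signs.} We claim that all $y_k$ and $a_n$ are positive, and that
\[
\operatorname{sign}a_{z_h}=(-1)^{u+h-1}\ \text{ in a full run},\qquad
\operatorname{sign}a_j=(-1)^{k(n-j)}\ \text{ for $u\le j<w$ in an empty run},
\]
where $1\le h\le r$. In particular, $a_u>0$ for an empty run, and so $a_w>0$ for a full run.

These signs are consistent with the equations $u\le j<w$ of an empty run, with equation $n$, and with all pairs $(y_j,a_w)$. Consider the remaining equations of a full run. If $r=0$, the leading term of $a_w$ in equation $u$ is positive, as required. Let $r\ge1$. In equation $j$, the coefficient of each $a_{z_h}$ has sign $(-1)^{jn}$.
\begin{itemize}
\item In equation $u$, the term of $a_{z_1}$ has sign $(-1)^{un+u}=1$, as required.
\item In equation $u+h$ with $h<r$, the two leading terms have opposite signs, since the signs of the $a_{z_h}$ alternate.
\item In equation $j=u+r$, the terms of $a_{z_r}$ and $a_w$ have the opposite signs $(-1)^{jn+j-1}$ and $(-1)^{j(n+1)}$.
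\end{itemize}
This proves the claim.

It follows that $a_l<0$ for every $l\in L\setminus S$. In a full run, such an $l$ is some $z_h$ that was discarded because the counter $u+h-1$ was odd. In an empty run, such an $l$ is minor, and the corresponding $k$ is odd: either $u$ is odd and $k=u$, or $u$ is even, $l>z$, and $k=u+1$.

Normalize both solutions by $a_n=1$, and let $x$ and $\tilde x$ be the corresponding vectors. They satisfy (i)--(iii) of Lemma~\ref{lem:certificate} with $I=D^\circ$. A nonzero vector in the kernel of $Q[T,D^\circ]$ would give a nonzero solution of \eqref{eq:system} supported on the primal staircase with $a_n=0$. This contradicts Lemma~\ref{lem:staircase}. So $Q[T,D^\circ]$ is invertible, and Lemma~\ref{lem:certificate} completes the proof.
\end{proof}

\subsection{Johnson scheme and $d$-codes}

Put $s=d-1$, $t=n-s$, and $\beta_r=\binom{m+r}r$. Then $|X|=\beta_n$ and $\lambda_{j,0}=\binom nj\beta_{n-j}$. The value in Theorem~\ref{thm:johnson} is $\beta_n/\beta_s$, and the conditions \eqref{eq:TC} read
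\begin{equation}\label{eq:TC2}
m\ge(s+1)^2\qquad\text{and}\qquad m\ge st+1.
\end{equation}
We use the following result of Wilson \cite{Wilson}; see also \cite{GG}.

\begin{thm}[Wilson]\label{thm:wilson}
If $m+n\ge(t+1)(n-t+1)$, then the Bose--Mesner algebra of $J(n,m)$ contains a positive semidefinite matrix that has unit diagonal, vanishes on $R_1,\dots,R_{n-t}$, and has row sums $\binom{m+n}t/\binom nt$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
Suppose that $x_0=1$, $x_1=\dots=x_s=0$, and $x'\ge0$. Then $M_j=\binom nj$ for $j\ge t$. Equation \eqref{eq:moments} with $j=t$ gives $x'_0\le\beta_n/\beta_s$. Equality forces $x'_1=\dots=x'_t=0$, and hence $M_j=\binom nj\beta_{n-j}/\beta_s$ for $j\le t$. By binomial inversion, $x$ then equals the vector $\xi$ with $\xi_0=1$, $\xi_1=\dots=\xi_s=0$, and
\begin{equation}\label{eq:xi}
\xi_i=\frac1{\beta_s}\binom ni\sum_{r=s}^i(-1)^{i-r}\binom ir(\beta_r-\beta_s)\qquad(s<i\le n).
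\end{equation}
So $\LP(d)\le\beta_n/\beta_s$, with equality if and only if $\xi\in\Delta$.

\emph{Necessity of \eqref{eq:TC2}.} Suppose that $\xi\in\Delta$. From \eqref{eq:xi},
\[
\xi_{d+1}=\binom n{d+1}\frac{m(m-d^2)}{d(d+1)},
\]
so $m\ge d^2$. Let $Y$ be Frankl's family of all $n$-sets that contain at least $t+1$ points of a fixed $(t+2)$-set. It is $t$-intersecting, and
\[
|Y|=\beta_s+\binom{m+s-2}{s-1}\Big(t-\frac{m-1}s\Big).
\]
Applying \eqref{eq:pairing} to $\xi$ and the inner distribution of $Y$ gives $|Y|\le\beta_s$. Hence $m\ge st+1$.

From now on, assume \eqref{eq:TC2}. Let $x_i/v_i$ be the entry on $R_i$ of the matrix in Theorem~\ref{thm:wilson}. Its eigenvalues are $x'_k/\mu_k$. So $x'\ge0$ and $x'_0=\beta_n/\beta_s$, which implies $x=\xi$. Thus $\xi'\ge0$, and it remains to decide when $\xi\ge0$.

\emph{A formula for $\xi$.} Write $i=s+\tau$ with $1\le\tau\le t$. The sum in \eqref{eq:xi}, extended over $0\le r\le i$, equals $\binom mi$. For $r<s$, we have $\beta_s-\beta_r=\sum_{u=r}^{s-1}\binom{m+u}{u+1}$. Using $\sum_{r\le u}(-1)^r\binom ir=(-1)^u\binom{i-1}u$, we find that $\xi_{s+\tau}$ is a positive multiple of
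\[
\binom m{s+\tau}-(-1)^\tau\Sigma_\tau,\qquad\text{where}\quad
\Sigma_\tau=\sum_{u=0}^{s-1}(-1)^{s-1-u}\binom{s+\tau-1}u\binom{m+u}{u+1}.
\]
Since $m\ge(s+1)^2$, the terms of $\Sigma_\tau$ increase in absolute value. So $\Sigma_\tau$ is positive and is at most its last term. Hence $\xi_{s+\tau}>0$ for odd $\tau$, and the case $\tau=2$ was settled above. For even $\tau\ge4$, it suffices that
\[
R(m,\tau):=\binom m{s+\tau}\Big/\left(\binom{s+\tau-1}\tau\binom{m+s-1}s\right)\ge1.
\]
The function $R$ increases with $m$, because
\[
\frac{R(m+1,\tau)}{R(m,\tau)}=\frac{m(m+1)}{(m+s)(m+1-s-\tau)}>1.
\]
For $\tau<t$, we also have
\begin{equation}\label{eq:step}
\frac{R(m,\tau+1)}{R(m,\tau)}=\frac{(m-s-\tau)(\tau+1)}{(s+\tau)(s+\tau+1)}\ge1
\quad\text{if $s,\tau\ge4$, or if $s=3$ and $\tau\ge6$.}
\end{equation}
Indeed, for $4\le\tau\le s$, the numerator is at least $5(s^2+1)>2s(2s+1)$. For $\tau>s$, it is at least $((s-1)\tau+1)(\tau+1)$ by \eqref{eq:TC2}. This is at least $4\tau^2$ when $s\ge5$. It exceeds the denominator by $2\tau^2-5\tau-19>0$ when $s=4$, and by $\tau^2-4\tau-11>0$ when $s=3$.

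\emph{The case $s\ge4$.} By \eqref{eq:step}, it suffices to show that $R(m,4)\ge1$ for $m=(s+1)^2$. For $s=4$, we have $R(25,4)=1081575/716625>1$. In general,
\[
R(m,4)=\prod_{i=0}^{s-1}\frac{m-i}{m+i}\cdot\left(24\cdot\frac{s^2+s+1}{(s+1)(s+2)}\cdot\frac{s^2+s-1}{(s+3)^2}\cdot\frac{s-1}{s+4}\right).
\]
The product over $i$ is at least $\exp(-s(s-1)/(m-s))>1/e$. Each fraction in the bracket increases with $s$, and the bracket exceeds $3$ at $s=5$. So $\xi\ge0$.

\emph{The case $s=3$.} Here $m\ge16$. For $\tau=4$ and $m=16$, we have $\Sigma_4=11440=\binom{16}7$, so $\xi_7=0$. For $\tau=4$ and larger $m$, use $R(17,4)=19448/14535>1$. If $\tau\ge6$, then $m\ge19$, and we use $R(19,6)=92378/37240>1$ and \eqref{eq:step}. So $\xi\ge0$.

\emph{The case $s=2$.} Here $m\ge9$ and $m\ge2\tau+1$. We have
\[
R(2\tau+1,\tau)=\binom{2\tau+1}{\tau+2}\Big/\big((\tau+1)^2(2\tau+1)\big),
\]
which equals $1287/637$ for $\tau=6$. When $\tau\ge6$ increases by one, the numerator grows by a factor greater than $3$ and the denominator by a factor less than $2$. This settles $\tau\ge6$. For $\tau=4$ and $m\ge11$, use $R(11,4)=462/330$. For $m=9$ and $m=10$, we have $\Sigma_4=216>\binom96$ and $\Sigma_4=265>\binom{10}6$. For these $m$, \eqref{eq:TC2} gives $t\le4$. So $\xi$ has a negative entry exactly when $(n,m,d)$ is $(6,9,3)$ or $(6,10,3)$.

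\emph{The case $s=1$.} Here $\Sigma_\tau=m$ and $\tau+1\le n\le m$. For even $\tau$, the entry $\xi_{\tau+1}$ is negative exactly when $\binom m{\tau+1}<m$, that is, when $\tau+1=m$. This happens exactly when $m=n$ is odd.
\end{proof}

\end{document}
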